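\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Conj}[Theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{Exam}[Theo]{Example}

\newcommand{\rep}{{\rm rep}}
\newcommand{\Mod}{{\rm Mod}\,}
\newcommand{\mmod}{{\rm mod}\,}
\newcommand{\uMod}{\underline{\rm Mod}\,}
\newcommand{\oMod}{\overline{\rm Mod}\,}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\uHom}{\underline{\rm Hom}}
\newcommand{\oHom}{\overline{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\End}{{\rm End}}
\newcommand{\rad}{{\rm rad}}
\newcommand{\irr}{{\rm irr}}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\Coker}{{\rm Coker}\,}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\mathit\Gamma}
\newcommand{\F}{\mathcal{F}}
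\newcommand{\Pp}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sq}{\rightsquigarrow}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}

\begin{document}

\begin{abstract}
Let $\La$ be a finite dimensional algebra or, more generally, a locally bounded category over a field. We study the irreducible morphisms of the category of all $\La$-modules which start in an infinite dimensional indecomposable pure-injective module $M$. Such a morphism $M\to N$ is a pure epimorphism or has finite dimensional kernel and cokernel. We classify those of the second kind. For these, we prove that an indecomposable $N$ is the translate $\tau^-M$. It follows that every non-trivial Auslander-Reiten component of infinite dimensional, locally finite dimensional modules is a single $\tau$-orbit, forming a doubly infinite line with trivial valuations. This is the shape conjectured by Paquette for quivers without relations. We then show that the first kind does occur: every finite wild quiver has an arrow of infinite valuation between pure-injective representations, and the $3$-Kronecker quiver has continuum many such representations with an arrow from each one to every other.
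\end{abstract}

\title[Auslander-Reiten quiver of the pure-injective modules]{On the Auslander-Reiten quiver of the pure-injective modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

The irreducible morphisms between finite dimensional modules over a finite dimensional algebra are governed by the almost split sequences; see \cite{ARS}. For infinite dimensional modules this tool is missing, since an almost split sequence always ends in a finitely presented module \cite{Sa}. Irreducible morphisms between such modules exist nevertheless. The familiar examples involve Pr\"ufer, adic and infinite string modules, and they appear when Auslander-Reiten components are sewn together; see \cite{Pu,R3}. In \cite{P1}, building on \cite{BLP}, Paquette considered the locally finite dimensional representations of a strongly locally finite quiver. He conjectured that the Auslander-Reiten components which cannot be reached from finitely presented and finitely co-presented data are linear with trivial valuations, and he proved this in \cite{P2} over an algebraically closed field. In the presence of relations, \cite{P2} shows that an irreducible monomorphism has a finitely generated cokernel, and dually, but does not describe the components.

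The aim of this paper is to give a general theory of such morphisms. We work over an arbitrary locally bounded category $\La$. This includes all finite dimensional algebras and their Galois coverings, but not the path categories of quivers with infinite paths. Irreducibility is understood in the category of all modules, and the domain is any indecomposable pure-injective module, that is, any point of the Ziegler spectrum. It turns out that the translation $\tau$ survives the loss of the almost split sequences in a new role. Unless it is a pure epimorphism, an irreducible morphism between infinite dimensional points goes from $M$ to $\tau^-M$ itself. The pure epimorphisms cannot be seen among locally finite dimensional modules, and they behave very differently.

\smallskip

Section 1 collects the background. In Section 2, we show that an irreducible morphism starting in an infinite dimensional point is a pure epimorphism or is \emph{Fredholm}, meaning that its kernel and cokernel are finite dimensional. In Section 3, the Fredholm ones are classified by waists of Hom functors on finite dimensional modules. Section 4 contains the main result, Theorem \ref{main}: a Fredholm arrow starting in $M$ ends in $\tau^-M$, is the only arrow starting in $M$, is trivially valued, and is repeated along the whole $\tau$-orbit. In Section 5, we deduce the analogue of Paquette's conjecture for every locally bounded category, over any field. The last two sections concern a finite quiver. In Section 6, we show that the Fredholm irreducible morphisms are exactly the limits of the rays and co-rays of the regular components. This determines the whole Auslander-Reiten quiver of the Ziegler spectrum in the Euclidean case. In Section 7, we construct irreducible pure epimorphisms $M\to N^n$, with $n$ arbitrary, for every wild quiver. We do not classify the irreducible pure epimorphisms in the wild case.

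\section{Modules over a locally bounded category}

Let $k$ be any field and $\La$ a \emph{locally bounded} $k$-category. Thus distinct objects are non-isomorphic, endomorphism algebras are local, and $\bigoplus_b\La(a,b)$ and $\bigoplus_b\La(b,a)$ are finite dimensional for each object $a$. Let $\Mod\La$ be the category of $k$-linear functors from $\La$ to vector spaces. We write $\rep(\La)$ for the full subcategory of the \emph{locally finite dimensional} modules, which are those with finite dimensional values. We write $\mmod\La$ for that of the modules of finite total dimension, which are the finitely presented ones. The pointwise $k$-dual is denoted by $D$, and $\Ext$ means $\Ext^1$.

\smallskip

We first recall some facts on purity; see \cite{CB,Kr,Pr}. Let $\F$ be the locally coherent Grothendieck category of $k$-linear functors from $\mmod\La^{\rm op}$ to vector spaces. The functor $X\mapsto \wh X=-\otimes_\La X$ embeds $\Mod\La$ fully in $\F$. A morphism $f$ is a pure monomorphism if and only if $\wh f$ is a monomorphism, and the injective objects of $\F$ are the $\wh X$ with $X$ pure-injective. In particular, an indecomposable pure-injective module has a local endomorphism algebra. Every dual $DX$ is pure-injective, and hence so is every module in $\rep(\La)$. Every module embeds purely in its double dual, and in a product of finite dimensional modules.

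\smallskip

All modules have projective covers and injective envelopes. The projective and the injective modules are direct sums of finite dimensional modules and are pure-injective, and both classes are closed under sums and products. The Nakayama functor is an equivalence between these classes. Applied to minimal presentations, it gives an equivalence $\tau:\uMod\La\to\oMod\La$ between the categories modulo projectives and modulo injectives, with quasi-inverse $\tau^-$; compare \cite{Kr}. Both $\tau$ and $\tau^-$ preserve $\mmod\La$ and $\rep(\La)$, and send a module with local endomorphism algebra to another one or to zero. They also preserve pure-injectivity. Indeed, $X$ is pure-injective if and only if each summation map $X^{(I)}\to X$ extends to $X^I$, and by the above this can be tested in either stable category.

For $Y\in\mmod\La$ and $X\in\Mod\La$, there are natural isomorphisms \cite{Aus}
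\begin{equation}\label{AR}
D\Ext(Y,X)\cong\oHom(X,\tau Y),\qquad \Ext(X,\tau Y)\cong D\uHom(Y,X).
\end{equation}
By Yoneda's lemma, the first one is given by a pairing $(u,\zeta)\mapsto t_Y(u_*\zeta)$, where $t_Y$ is a linear form on $\Ext(Y,\tau Y)$. Its naturality in $Y$ says that
\begin{equation}\label{trace}
t_Y((\tau h)_*\zeta)=t_{Y'}(h^*\zeta)\quad\text{for $h:Y'\to Y$ in $\mmod\La$ and $\zeta\in\Ext(Y,\tau Y')$.}
\end{equation}

A functor $G$ from $\Mod\La$ to vector spaces is \emph{coherent} if it is the cokernel of $\Hom(u,-)$ for a morphism $u$ in $\mmod\La$. Examples are $\Hom(Y,-)$, $\oHom(Y,-)$ and $\Ext(Y,-)$, for $Y\in\mmod\La$. An element $z\in G(Z)$ is called \emph{finite} if $Z\in\mmod\La$, and $\gen z$ denotes the subfunctor it generates. For $y\in G(Y)$ and $z\in G(Z)$, we write $y\sq z$ if $G(u)(y)=z$ for some $u:Y\to Z$. We say that $y,z$ are \emph{comparable} if $y\sq z$ or $z\sq y$. The next lemma is a functorial form of standard facts on pp-types; see \cite{Z,Pr}.

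\begin{Lemma}\label{types}
Let $G$ be coherent, $x\in G(X)$ and $y\in G(Y)$.
\begin{enumerate}[$(1)$]
\item If $X$ is pure-injective, and every finite $z$ with $z\sq y$ satisfies $z\sq x$, then $y\sq x$.
\item If $z$ is finite, and every finite $w$ with $x\sq w$ satisfies $z\sq w$, then $z\sq x$.
\item Let $V$ be a proper subfunctor of $G|_{\mmod\La}$. Assume that for all finite $z,z'\notin V$, there is a finite $w\notin V$ with $z\sq w$ and $z'\sq w$. Then there is a pair $(M,x_V)$, unique up to isomorphism, with $M$ indecomposable pure-injective and $x_V\in G(M)$, such that a finite $z$ satisfies $z\sq x_V$ if and only if $z\notin V$.
\end{enumerate}
\end{Lemma}

\begin{proof}
There is a duality $d$ between the coherent functors and the finitely presented objects of $\F$ such that $G(X)=\Hom(dG,\wh X)$; see \cite{Kr,Pr}. The finitely generated subobjects of $dG$ are the $z^\perp:=d(G/\gen z)$ with $z$ finite. Moreover, $z\sq x$ if and only if $x:dG\to\wh X$ vanishes on $z^\perp$.

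In (1), we have $\Ker y\subseteq\Ker x$, and $\wh X$ is injective. In (2), a pure embedding of $X$ in a product of finite dimensional modules shows that $\Ker x$ is the intersection of the $\Ker w$. In (3), the $z^\perp$ with $z\notin V$ form a directed family. Its union $R$ contains a given $z^\perp$ if and only if $z\notin V$. In particular, $R\ne dG$. For $v,v'\in V$, the intersection $v^\perp\cap v'^\perp=(v,v')^\perp$ is not contained in $R$. Hence $dG/R$ is uniform, and its injective envelope gives $(M,x_V)$. Two such pairs map to each other by (1), and are then isomorphic since the endomorphism algebras are local.
\end{proof}

A morphism $f$ is \emph{irreducible} if it is not a section or a retraction and if, whenever $f=gh$, either $h$ is a section or $g$ is a retraction. Unless otherwise stated, the factorizations are taken in $\Mod\La$. An irreducible morphism is a monomorphism or an epimorphism. We shall use the following criterion, which holds in any abelian category; see \cite[Proposition 2.7]{AuR}.

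\begin{Lemma}[Auslander-Reiten]\label{crit}
Let $0\to A\xrightarrow{\iota}B\xrightarrow{\pi}C\to0$ be exact and non-split. Then $\iota$ is irreducible if and only if, for every $g:X\to C$, one of $g,\pi$ factors through the other. Dually, $\pi$ is irreducible if and only if, for every $g:A\to X$, one of $g,\iota$ factors through the other.
\end{Lemma}

Let $M,N$ have local endomorphism algebras, and put $k_M=\End(M)/\rad(M,M)$. A morphism $M\to N$ is irreducible if and only if it represents a non-zero element of $\irr(M,N)=\rad(M,N)/\rad^2(M,N)$; see \cite[Section 5]{P1}. We denote by $\Ga_\La$ the \emph{Auslander-Reiten quiver of the pure-injective modules}. Its vertices are the isomorphism classes of indecomposable pure-injective modules, and there is an arrow $M\to N$ when $\irr(M,N)\ne0$. The \emph{valuation} of the arrow consists of the dimensions of $\irr(M,N)$ over $k_M$ and $k_N$, and is \emph{trivial} if both are one. The almost split morphisms of $\mmod\La$ remain almost split in $\Mod\La$; see \cite{Aus}. Hence no arrow joins a finite dimensional vertex to an infinite dimensional one, and the former make up the usual Auslander-Reiten quiver. We also recall that the existence of almost split morphisms means that the simple functors on $\mmod\La$ are finitely presented.

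\section{Irreducible morphisms in $\Mod\La$}

In Sections 2 to 4, $M$ always denotes an infinite dimensional indecomposable pure-injective module, and $\m$ is the radical of $\End(M)$. An endomorphism of $M$ which factors through a finite dimensional module lies in $\m$. Therefore, for $G$ coherent and $0\ne x\in G(M)$,
\begin{equation}\label{nofinite}
\text{there is no finite $z$ with $x\sq z\sq x$.}
\end{equation}

\begin{Lemma}\label{pushout}
Let $A\to B$ be a morphism in $\mmod\La$ and $A\to M$ any morphism. Then their pushout is pure-injective.
\end{Lemma}

\begin{proof}
Since $M$ is a direct summand of $D^2M$, the pushout is a direct summand of that of $D^2M\leftarrow A\to B$. The latter is the dual of the pullback of $DM\to DA\leftarrow DB$.
\end{proof}

The lemma applies to the quotient of $M$ by a finite dimensional submodule, by taking $B=0$. It also applies to a module $N\supseteq M$ with $N/M$ finite dimensional, by taking for $B$ a projective cover of $N/M$. For monomorphisms, the next argument is the one of \cite[Section 3]{P2}, with pure-injectivity replacing the Mittag-Leffler condition.

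\begin{Prop}\label{dich}
Let $f:M\to N$ be irreducible. Then $N$ is pure-injective, and $f$ is either Fredholm or a pure epimorphism, but not both.
\end{Prop}

\begin{proof}
Suppose that $f$ is a monomorphism with cokernel $C$. By Lemma \ref{crit}, every non-surjective morphism to $C$ lifts to $N$. If $C$ were infinite dimensional, then $f$ would be pure, and hence a section. Thus $f$ is Fredholm, and $N$ is pure-injective by Lemma \ref{pushout}.

Suppose that $f$ is an epimorphism with kernel $K$, and choose a simple submodule $S$ of $K$. Since $M\to M/S$ is not a section, $N$ is a direct summand of $M/S$, and so is pure-injective. If $K$ is infinite dimensional, then every morphism from $K$ to a finite dimensional module extends to $M$ by Lemma \ref{crit}, so $K$ is pure in $M$. If $K$ is finite dimensional, then it is not pure in $M$, as it is not a direct summand.
\end{proof}

In particular, $\Ga_\La$ is closed under successors in the Auslander-Reiten quiver of $\Mod\La$.

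\section{Fredholm morphisms and waists}

A \emph{waist} of a functor on $\mmod\La$ is a subfunctor which is comparable, under inclusion, with every subfunctor. A \emph{left cut} is a pair $(K,V)$ where $K\in\mmod\La$ and $V$ is a waist of $\Hom(K,-)|_{\mmod\La}$ which contains the injective envelope of $K$ and is not finitely generated. A \emph{right cut} is a pair $(C,W)$ where $C\in\mmod\La$ and $W$ is a waist of $\Hom(-,C)|_{\mmod\La}$ which contains the projective cover of $C$ and is not finitely generated. Observe that $V$ contains all the non-injective morphisms starting in $K$, and $W$ contains all the non-surjective ones ending in $C$.

\begin{Lemma}\label{finitetest}
Let $G$ be coherent. If $x\in G(M)$ is comparable with every finite element, then it is comparable with every element. Consequently, to prove that a Fredholm monomorphism or epimorphism starting in $M$ is irreducible, it suffices to take $X\in\mmod\La$ in Lemma \ref{crit}.
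\end{Lemma}

\begin{proof}
Let $y$ be an element for which $y\sq x$ fails. By Lemma \ref{types}(1), there is a finite $z\sq y$ for which $z\sq x$ fails. Then $x\sq z\sq y$.

For an epimorphism with kernel $K$, apply this to $\Hom(K,-)$. For a monomorphism with cokernel $C$, take $G=\Ext(C,-)$, and let $g_y$ denote the epimorphism onto $C$ in an extension of class $y$. Then $y\sq y'$ if and only if $g_y$ factors through $g_{y'}$. This gives the condition of Lemma \ref{crit} for all epimorphisms $g$. Any other $g$ factors through a proper submodule of $C$, whose inclusion lifts by assumption.
\end{proof}

\begin{Theo}\label{cuts}
Consider, up to isomorphism, the Fredholm irreducible morphisms $f:M\to N$, where $M$ runs through the infinite dimensional indecomposable pure-injective modules.
\begin{enumerate}[$(1)$]
\item The epimorphisms correspond bijectively to the left cuts $(K,V)$. Here $K=\Ker f$, and $V$ consists of the morphisms which extend to $M$.
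\item The monomorphisms correspond bijectively to the right cuts $(C,W)$. Here $C=\Coker f$, and $W$ consists of the morphisms which lift to $N$.
\end{enumerate}
\end{Theo}

\begin{proof}
(1) Let $G=\Hom(K,-)$ and let $x$ be the inclusion of $K$ in $M$. By Lemma \ref{crit} and \eqref{nofinite}, a finite $z$ satisfies $z\sq x$ if and only if $z\notin V$. Hence $V$ is a waist, and it determines $(M,x)$ by Lemma \ref{types}(1). It clearly contains the injective envelope. If $V=\gen z$, then $z\sq x$ by Lemma \ref{types}(2), a contradiction.

Conversely, let $(K,V)$ be a left cut. For finite $z,z'\notin V$, the functor $\gen z\cap\gen{z'}$ is finitely generated, and so contains $V$ properly. Thus Lemma \ref{types}(3) provides a module $M$ and $x=x_V$. By Lemma \ref{types}(1), we have $x\sq v$ for every $v\in V$. Therefore $x$ is injective and comparable with every finite element. If $M$ were finite dimensional, then $\gen x/V$ would be simple, and $V$ would be finitely generated. So $M$ is infinite dimensional, and $M\to M/K$ is irreducible by Lemma \ref{finitetest}. Its cut is $(K,V)$ by \eqref{nofinite}.

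(2) Let $G=\Ext(C,-)$ and let $x\in G(M)$ be the class of $f$. By Lemma \ref{crit}, $W$ is a waist, and it contains the projective cover $p$ of $C$. A finite $z$ satisfies $z\sq x$ if and only if $g_z\in W$, so $W$ determines $(M,x)$. If $W$ were finitely generated, it would be generated by some $g_z$ with $z$ finite. Then $z\sq x$, while $x\sq z$ by Lemma \ref{types}(1), contrary to \eqref{nofinite}.

Conversely, let $(C,W)$ be a right cut, and let $V$ consist of the finite $z$ with $g_z\notin W$. Since $W$ is a waist which is not finitely generated, $z\in V$ if and only if every $w\in W$ factors through $g_z$, that is, $w^*z=0$ for all $w\in W$. Hence $V$ is a subfunctor of $G$, and it is proper since $p\in W$. If $g_z,g_{z'}\in W$, then the epimorphism $(g_z,g_{z'})$ lies in $W$. Thus Lemma \ref{types}(3) provides $M$ and $x=x_V\ne0$. We have $z\sq v$ for all finite $z\notin V$ and $v\in V$. As in (1), it follows that $x$ is comparable with every finite element. A morphism $g$ lies in $W$ if and only if the epimorphism $(g,p)$ does, and so $W$ consists exactly of the morphisms which factor through $g_x$. In particular, $M$ is infinite dimensional, and the monomorphism of class $x$ is irreducible by Lemma \ref{finitetest}.
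\end{proof}

\section{The translate of a pure-injective module}

Fix a Fredholm irreducible morphism $f:M\to N$. To treat the two cases together, we define a coherent functor $G$ on $\oMod\La$, a contravariant functor $H$ on $\uMod\La$, and elements $x\in G(M)$ and $\varphi\in H(N)$.
\begin{enumerate}[(a)]
\item If $f$ is a monomorphism with cokernel $C$, let $G=\Ext(C,-)$ and $H=\uHom(-,C)$. Let $x$ be the class of the extension and $\varphi$ the projection.
\item If $f$ is an epimorphism with kernel $K$, let $G=\oHom(K,-)$ and $H=\Ext(-,K)$. Let $x$ be the inclusion and $\varphi$ the class of the extension.
\end{enumerate}
In both cases $x$ is comparable with every element of $G$, and $x\ne0$. In (b), this is because $M$ cannot contain the injective envelope of $K$. The Yoneda product gives maps $G(X')\times H(X)\to\Ext(X,X')$, written $(y,g)\mapsto y\cdot g$. By the long exact sequence, for $g\in H(X)$,
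\begin{equation}\label{lift}
x\cdot g=0\iff g=H(a)(\varphi)\text{ for some }a:X\to N.
\end{equation}

\begin{Lemma}\label{chi}
There is an isomorphism $\chi:H(X)\to DG(\tau X)$, natural in $X\in\uMod\La$, such that $\chi(g)(y)=t_X(y\cdot g)$ whenever $X$ is finite dimensional.
\end{Lemma}

\begin{proof}
In case (a), set $\chi(g)(y)=t_C((\tau g)_*y)$ and use \eqref{AR} and \eqref{trace}. In case (b), the second formula in \eqref{AR} gives a natural isomorphism
$$\Ext(X,K)\cong D\uHom(\tau^-K,X)\cong D\oHom(K,\tau X).$$
On finite dimensional modules, the first formula shows that the pairing $t_X(y\cdot g)$ defines another one. The two differ by an automorphism of the restriction of $\oHom(K,-)$ to $\mmod\La$. This automorphism is induced by a stable automorphism of $K$, so it extends to all modules, and we use it to correct the first isomorphism.
\end{proof}

For a finite dimensional module, the linear form $\psi$ chosen below would produce the almost split sequence starting in it. For $M$, the same construction produces a pure exact sequence, and it is the splitting of this sequence that we exploit.

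\begin{Prop}\label{summand}
The module $\tau^-M$ is a direct summand of $N$. If $N$ is indecomposable, then $k_M$ is finite dimensional over $k$.
\end{Prop}

\begin{proof}
Put $X=\tau^-M$ and identify $\tau X$ with $M$. Let $\psi$ be any linear form on $G(M)$ vanishing on $\m x$, and write $\psi=\chi(g)$ with $g\in H(X)$. For $Y\in\mmod\La$, $h:Y\to X$ and $u:M\to\tau Y$, we have
$$t_Y\big(u_*h^*(x\cdot g)\big)=\chi\big(H(h)g\big)\big(G(u)x\big)=\psi\big(G(\tau h\circ u)x\big)=0,$$
because $\tau h\circ u\in\m$. By \eqref{AR}, $h^*(x\cdot g)=0$ for all such $h$. Thus the extension $x\cdot g\in\Ext(X,M)$ is pure, and therefore zero. By \eqref{lift}, there is $a:X\to N$ with $g=H(a)\varphi$, that is,
\begin{equation}\label{psi}
\psi=\chi(\varphi)\circ G(\tau a).
\end{equation}

Since $x\notin\m x$, we may choose $\psi$ with $\psi(x)=1$. Then $y=G(\tau a)x$ satisfies $\chi(\varphi)(y)=1$. We claim that $y\sq x$. Otherwise, Lemma \ref{types}(1) gives a finite $z\sq y$ for which $z\sq x$ fails, so that $x\sq z$. As $\tau$ is an equivalence, we may write $z=G(u)x$ and $y=G(\tau h)z$, where $Y\in\mmod\La$, $u:M\to\tau Y$ and $h:Y\to N$. Since $x\cdot\varphi=0$, we obtain
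$$1=\chi(\varphi)(y)=\chi\big(H(h)\varphi\big)(z)=t_Y\big(u_*h^*(x\cdot\varphi)\big)=0.$$
This proves the claim. Hence there is $b:\tau N\to M$ such that $b\circ\tau a$ fixes $x$, and so is an automorphism. Therefore $a$ is a section in $\uMod\La$. Since $X$ is non-projective with local endomorphism algebra, $a$ is a section in $\Mod\La$.

Assume now that $N$ is indecomposable, and let $\psi_0$ be the form just chosen. The corresponding $a$ is an isomorphism. By \eqref{psi}, every linear form vanishing on $\m x$ is then equal to $\psi_0\circ G(w)$ for some $w\in\End(M)$. Restricting to $\End(M)x/\m x\cong k_M$, we get a $k$-linear surjection from $k_M$ onto $Dk_M$. This forces $k_M$ to be finite dimensional.
\end{proof}

Although $f$ need not be left almost split, it accounts for all the irreducible morphisms starting in $M$.

\begin{Prop}\label{universal}
Let $p:M\to N'$ be irreducible with $N'$ indecomposable. Then there is a retraction $c:N\to N'$ such that $p-cf\in\rad^2(M,N')$.
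\end{Prop}

\begin{proof}
By Proposition \ref{dich}, $N'$ is a vertex of $\Ga_\La$, and it is infinite dimensional. Hence $(f,p)^T:M\to N\oplus N'$ has an infinite dimensional cokernel, and is not irreducible by the same proposition. It is neither a section nor a retraction. So it factors as $(g_1,g_2)^Th$, where $h$ is not a section and $(g_1,g_2)^T$ is not a retraction. As $f=g_1h$ is irreducible, there is $s$ with $g_1s=1$. Put $c=g_2s$ and $g=g_2-cg_1$, so that $gs=0$. If $gs'=1$ for some $s'$, then $(g_1,g)^T(s,s')$ is invertible, and $(g_1,g_2)^T$ is a retraction. Thus $g$ is not a retraction, and $p-cf=gh\in\rad^2(M,N')$. Since $p\notin\rad^2(M,N')$, the morphism $c$ is not radical, and so is a retraction.
\end{proof}

\begin{Lemma}\label{shift}
If $N$ is indecomposable, then there are Fredholm irreducible morphisms $\tau M\to\tau N$ and $\tau^-M\to\tau^-N$.
\end{Lemma}

\begin{proof}
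All the modules involved are infinite dimensional and have local endomorphism algebras, so none of them is projective or injective. For a morphism between such modules, irreducibility in $\Mod\La$ and in either stable category are equivalent. Indeed, a stable factorization through $X$ is an actual factorization through $X\oplus P$ with $P$ projective, respectively injective. Moreover, a morphism between $P$ and one of our modules is radical, and so has no effect on being a section or a retraction. Hence all representatives of $\tau f$ and $\tau^-f$ are irreducible.

A Fredholm morphism induces a Fredholm morphism between the tops. Its lifting to the projective covers is then the direct sum of an isomorphism and a morphism in $\mmod\La$. By the snake lemma, the induced morphism between the syzygies is Fredholm, and so the lifting to the second terms of the minimal presentations has the same form. The Nakayama functor preserves this form. Passing to the kernels, we get a Fredholm representative of $\tau f$. The argument for $\tau^-f$ uses socles and injective envelopes in the same way.
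\end{proof}

We can now prove the main result.

\begin{Theo}\label{main}
Let $M,N$ be infinite dimensional indecomposable modules with $M$ pure-injective. Suppose that there is an irreducible morphism $M\to N$ which is not a pure epimorphism. Then $N\cong\tau^-M$, and $\Ga_\La$ contains a path
$$\cdots\to\tau^2M\to\tau M\to M\to\tau^-M\to\tau^{-2}M\to\cdots$$
given by Fredholm morphisms. Each of its arrows has a trivial valuation and is the only arrow of $\Ga_\La$ with that starting vertex.
\end{Theo}

\begin{proof}
The morphism is Fredholm by Proposition \ref{dich}, and $N\cong\tau^-M$ by Proposition \ref{summand}. By Proposition \ref{universal}, $N$ is the only immediate successor of $M$, and $\irr(M,N)$ is one dimensional over $k_N$. The algebras $k_M$ and $k_N$ are isomorphic via $\tau$, and are finite dimensional. Hence $\irr(M,N)$ is one dimensional over $k_M$ as well. By Lemma \ref{shift}, the same applies to $\tau^nM$ for every $n\in\Z$.
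\end{proof}

\section{The Auslander-Reiten quiver of $\rep(\La)$}

The Auslander-Reiten quiver of $\rep(\La)$ is defined like $\Ga_\La$, except that both the vertices and the factorizations are taken in $\rep(\La)$. Its finite dimensional vertices again form the usual components.

\begin{Lemma}\label{lfd}
Let $f:M\to N$ be irreducible in $\rep(\La)$, with $M$ indecomposable and infinite dimensional. Then $f$ is Fredholm and irreducible in $\Mod\La$.
\end{Lemma}

\begin{proof}
The proof of Proposition \ref{dich} works in the abelian category $\rep(\La)$. A pure epimorphism in $\rep(\La)$ splits, since its kernel is pure-injective. Hence $f$ is Fredholm, and Lemma \ref{finitetest} applies.
\end{proof}

\begin{Theo}\label{linear}
Let $\La$ be any locally bounded category, and let $M\in\rep(\La)$ be indecomposable and infinite dimensional. The Auslander-Reiten component of $\rep(\La)$ containing $M$ is either a single vertex with no arrow, or the doubly infinite line
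$$\cdots\to\tau^2M\to\tau M\to M\to\tau^-M\to\tau^{-2}M\to\cdots$$
with pairwise distinct vertices and trivial valuations.
\end{Theo}

\begin{proof}
By Lemma \ref{lfd}, the spaces $\irr(-,-)$ between infinite dimensional vertices are the same in $\rep(\La)$ and in $\Mod\La$, and Theorem \ref{main} applies to every arrow between them. In particular, every such arrow has the form $L\to\tau^-L$. Hence a component having an arrow consists of the displayed path.

Suppose that $\tau^{-n}M\cong M$ with $n>0$. Composing along the path gives a Fredholm endomorphism $u$ in the radical of $\End(M)$. For each object $a$, the image of $\End(M)$ in $\End_k(M(a))$ is finite dimensional, so $u_a$ is nilpotent. But $u_a$ is bijective for all but finitely many $a$, while $M$ has infinite support. This is a contradiction.
\end{proof}

\begin{Exam}
Consider the quiver $0\leftarrow1\to2\leftarrow3\to\cdots$, and let $M_i$ be the thin indecomposable representation supported by the vertices $j\ge i$. The component
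$$\cdots\to M_4\to M_2\to M_0\to M_1\to M_3\to\cdots$$
found in \cite{P1} is the $\tau$-orbit of $M_0$.
\end{Exam}

\section{Fredholm morphisms for a finite quiver}

From now on, $\La=kQ$, where $Q$ is a finite connected quiver without oriented cycles which is not of Dynkin type. We use the following standard facts; see \cite{ARS,ASS,Ke,R1}. Let $\Pp$ be the preprojective component, and let $\Pp_m$ consist of the $\tau^{-j}P$ with $P$ indecomposable projective and $j\ge m$. The set $\Pp_m$ is co-finite and successor-closed in $\Pp$. There is no non-zero morphism to $\Pp$ from the other components. Each module in $\Pp$ has endomorphism algebra $k$, has finitely many predecessors, and lies on no cycle. If $Y\ne0$ is preprojective, then $\Hom(Y,X)\ne0$ and $\Ext(Y,X)=0$ for almost all $X\in\Pp$. The regular components are tubes or of shape $\Z\mathbb A_\infty$. A quasi-simple regular module $K$ starts a ray $K=K[1]\subset K[2]\subset\cdots$, and $K[n]\to K[n+1]\oplus K[n]/K$ is left almost split. In this section, the powers $\rad^m$ and their intersection $\rad^\infty$ are taken in $\mmod\La$.

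\begin{Lemma}\label{shiftcut}
Let $(K,V)$ be a left cut. Then $K$ is indecomposable and non-injective. Moreover, there is a left cut $(\tau^-K,V')$, where $V'(Z)$ corresponds to $V(\tau Z)$ under the adjunction $\Hom(\tau^-K,Z)\cong\Hom(K,\tau Z)$.
\end{Lemma}

\begin{proof}
If $K$ were injective or decomposable, then $V$ would contain $1_K$, since it contains the injective envelope and the non-injective morphisms. The functor $\Hom(\tau^-K,-)$ vanishes on the projective modules, and $\tau$ is an equivalence from the modules without projective summands to those without injective summands. Hence $V'$ is a waist. It is not finitely generated, since there are only finitely many indecomposable injective modules. Finally, the injective envelope of $\tau^-K$ generates a functor of finite length. This functor cannot contain $V'$, and so is contained in it.
\end{proof}

\begin{Lemma}\label{radinf}
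If $(K,V)$ is a left cut, then $V=\rad^\infty(K,-)$.
\end{Lemma}

\begin{proof}
A subfunctor of $\Hom(K,-)$ containing some $\rad^m(K,-)$ is finitely generated. Hence the waist $V$ lies in $\rad^\infty(K,-)$. We prove that $\rad^\infty(K,Z)\subseteq V(Z)$, for all left cuts at once, by induction on $\dim Z$.

Suppose that $g\in\rad^\infty(K,Z)$ is not in $V$. Then $g$ is a monomorphism. Let $Z'$ be its cokernel and $\zeta\in\Ext(Z',K)$ its class. Every $v\in V$ factors through $g$, and so $v_*\zeta=0$. By induction, $\rad^\infty(\tau^-K,Z')\subseteq V'(Z')$. Since $\tau^-$ preserves radical morphisms, it follows that $\rad^\infty(K,\tau Z')\subseteq V(\tau Z')$. Thus $\rad^m(K,\tau Z')\subseteq V(\tau Z')$ for some $m$. Write $g=r'r$ with $r\in\rad^m(K,Y)$ and $r'\in\rad(Y,Z)$. For every $u:Y\to\tau Z'$, we have $u_*r_*\zeta=0$. Hence $r_*\zeta=0$ by \eqref{AR}, which means that $r=sg$ for some $s$. Then $g=r'sg$ with $r's$ nilpotent, so $g=0$. This is a contradiction.
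\end{proof}

\begin{Theo}\label{rays}
The left cuts are exactly the pairs $(K,\rad^\infty(K,-))$, and the right cuts exactly the pairs $(K,\rad^\infty(-,K))$, with $K$ quasi-simple regular. Hence the Fredholm irreducible morphisms starting in infinite dimensional vertices of $\Ga_\La$ consist of one epimorphism with kernel $K$ and one monomorphism with cokernel $K$, for each quasi-simple regular $K$.
\end{Theo}

\begin{proof}
By duality and Theorem \ref{cuts}, it suffices to treat left cuts. Let $(K,V)$ be one, so that $V=\rad^\infty(K,-)$. By repeated use of Lemma \ref{shiftcut}, $K$ is not preinjective.

Suppose that $K$ is preprojective. Choose $m$ such that $K\notin\Pp_m$ and $\Hom(K,X)\ne0$ for all $X\in\Pp_m$. Take $X\in\Pp_m$ of least dimension and $0\ne g:K\to X$. As $\rad^\infty(K,X)=0$, we have $g\notin V$. So $g$ is a monomorphism, say with cokernel $Z'$ and class $\zeta$. By the choice of $X$, the module $Z'$ has no preprojective summand, and neither has $\tau Z'$. Thus every $v:K\to\tau Z'$ lies in $V$, and so $v_*\zeta=0$. By \eqref{AR}, $g$ splits, which is absurd. Therefore $K$ is regular. It is quasi-simple, since an irreducible epimorphism starting in $K$ would be non-injective, and so would lie in $\rad^\infty$.

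Conversely, let $K$ be quasi-simple. Let $g_n:K\to K[n]$ be the inclusion, and put $V=\bigcap_n\gen{g_n}$. This functor contains the injective envelope. If $g\notin V$, write $g=hg_n$ with $n$ maximal. Then $h$ does not factor through the left almost split morphism starting in $K[n]$. So $h$ is a section, and $\gen g=\gen{g_n}\supseteq V$. Hence $V$ is a waist. As the chain of the $\gen{g_n}$ is strictly decreasing, $\Hom(K,-)/V$ has no simple subfunctor. If $V=\gen z$, then $z$ is a monomorphism, and this quotient embeds in $\Ext(\Coker z,-)$. The latter is the dual of a finitely generated functor, so each of its non-zero subfunctors contains a simple one. Hence $V$ is not finitely generated.
\end{proof}

If $Q$ is Euclidean, the infinite dimensional vertices of $\Ga_\La$ are the Pr\"ufer and the adic modules of the quasi-simple regular modules, together with the generic module; see \cite{Pr2,R2}.

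\begin{Cor}\label{tame}
Let $Q$ be Euclidean. Besides the components of $\mmod\La$, the quiver $\Ga_\La$ consists of the generic module, which is isolated, and of two trivially valued oriented cycles of length $r$ for each tube of rank $r$. One is formed by the Pr\"ufer modules of the tube and the other by its adic modules.
\end{Cor}

\begin{proof}
Let $x$ be the inclusion of $K$ in its Pr\"ufer module $\bigcup_nK[n]$. A finite $z$ satisfies $z\sq x$ if and only if $z\sq g_n$ for some $n$, that is, $z\notin\rad^\infty(K,-)$. By Lemma \ref{types}(3), the epimorphism with kernel $K$ in Theorem \ref{rays} is the projection of this module onto the Pr\"ufer module of $\tau^-K$. The adic module of $K$ is the inverse limit of the co-ray ending in $K$. It maps onto $K$, with kernel the adic module of $\tau K$. A morphism from a finite dimensional module to $K$ lifts to this limit if and only if it lifts to each term, that is, lies in $\rad^\infty(-,K)$. This identifies the monomorphism with cokernel $K$. Now apply Theorem \ref{main}.

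The generic module is the domain of none of these morphisms. Its pure submodules are direct summands, as it has finite length over its endomorphism algebra. By Proposition \ref{dich}, no arrow starts in it.
\end{proof}

\section{The Auslander-Reiten quiver of a wild quiver}

It remains to see that irreducible pure epimorphisms exist. We obtain them from injective envelopes in $\F$. The method is related to that of \cite{AHL}, where injective envelopes of simple objects give morphisms which are left almost split inside a cotilting class. The first lemma holds for every locally bounded category.

\begin{Lemma}\label{construct}
Let $M,N$ be non-zero pure-injective modules with $M$ indecomposable, and let $f:M\to N$ be such that $\Ker\wh f\ne0$. Suppose that for every non-zero subfunctor $U$ of $\Ker\wh f$, the inclusion of some essential subfunctor of $\wh N$ lifts to $\wh M/U$. Then $f$ is irreducible.
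\end{Lemma}

\begin{proof}
Clearly, $f$ is neither a section nor a retraction. Let $f=gh$, where $h:M\to X$ is not a section. Then $h$ is not a pure monomorphism. So there are $v:A\to B$ in $\mmod\La$ and $a:A\to M$ such that $ha$ factors through $v$ while $a$ does not. Let $j:M\to M'$ be the pushout of $v$ along $a$. Then $h=h'j$ for some $h'$, and $j$ is not a pure monomorphism. Thus $U=\Ker\wh j$ is a non-zero subfunctor of $\Ker\wh f$, and $\wh M/U\subseteq\wh{M'}$. By Lemma \ref{pushout}, $\wh{M'}$ is injective. Hence the given lifting extends to $\wh s$, for some $s:N\to M'$. The endomorphism $gh's$ induces the identity on an essential subfunctor of the injective object $\wh N$, and so is an automorphism. Therefore $g$ is a retraction.
\end{proof}

Assume now that $Q$ is wild, and let $\Pp$ denote the preprojective component of $\La^{\rm op}$. For a preprojective $\La^{\rm op}$-module $Y$, let $F_Y\in\F$ be the quotient of $\Hom(Y,-)$ which agrees with it on $\Pp$ and vanishes on the other indecomposable modules. Let $P$ be the free $\La^{\rm op}$-module of rank one, and put $F=F_P$. If $T\in\F$ vanishes outside $\Pp$, then $\Hom(F_Y,T)=T(Y)$, and the values of $T$ on $\Pp_m$ form a subfunctor $T_{\ge m}$. Each $F_{\ge m}$ has finite co-length in $F$, and so is finitely generated.

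By Zorn's lemma, there is a subfunctor $L$ of $F$ which is maximal among those containing no $F_{\ge m}$. Put $S=F/L$. Then $S$ has infinite length, and each of its non-zero subfunctors contains some $S_{\ge m}$. In particular, $S$ is uniform and has no simple subfunctor.

We need the following result of de la Pe\~na and Takane \cite{PT}; see also \cite{Ke}. Denote the Euler form by $\gen{-,-}$. There is a real number $\rho>1$ such that $\rho^{-n}\dv\tau^{-n}P$ converges to a strictly positive vector $y$, and
$$\gen{\dv R,y}=-\rho\gen{y,\dv R}<0$$
for every non-zero finite dimensional module $R$ without preprojective summands. These assertions are unaffected by extending the field, so they hold for every $k$.

\begin{Lemma}\label{free}
The functor $L$ is a direct sum of infinitely many $F_J$ with $J\in\Pp$.
\end{Lemma}

\begin{proof}
Lifting a basis of $(L/\rad L)(J)$ for each $J\in\Pp$, we get an epimorphism $\Phi\to L$, where $\Phi$ is a direct sum of functors $F_J$ and the kernel $\Omega$ lies in $\rad\,\Phi$. Suppose that $\Omega\ne0$. Choose $X\in\Pp$ and $0\ne\omega\in\Omega(X)$ such that $\Omega$ vanishes on the proper predecessors of $X$. Let $\beta:E\to X$ be minimal right almost split, with kernel $\alpha:X'\to E$. Either $X'=0$ or $\alpha$ is left almost split. We have $\omega=\beta\omega'$ with $\omega'\in\Phi(E)$. By left exactness, the image of $\omega'$ in $F(E)$ is $\alpha z$ for some $z\in F(X')$. Since $\alpha z\in L(E)$, the class of $z$ generates a subfunctor of $S$ of length at most one, which must be zero. Hence $z$ lifts to some $\omega''\in\Phi(X')$. Then $\omega'-\alpha\omega''\in\Omega(E)=0$, and so $\omega=0$. This contradiction shows that $\Phi\cong L$.

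Suppose that the sum is finite. Then the inclusion of $L$ in $F$ is induced by a morphism $p:P\to J$ with $J$ preprojective. The kernel of $p$ is projective. Its cokernel has no preprojective summand, since $\Hom(p,X)$ is injective for $X\in\Pp$. Put $a=\dv\Ker p-\dv\Coker p$. Then $\dim S(X)=\gen{a,\dv X}$ for almost all $X\in\Pp$. There are arbitrarily large $j$ with $S(\tau^{-j}P)\ne0$. As a non-zero element generates a subfunctor of finite co-length, for each such $j$ we have
$$\dim S(\tau^{-n}P)\le\dim\Hom(\tau^{-j}P,\tau^{-n}P)=\dim\tau^{j-n}P\quad\text{for all large }n.$$
Dividing by $\rho^n$ and passing to the limit gives $\gen{a,y}\le\rho^{-j}\gen{\dv P,y}$. Hence $\gen{a,y}\le0$. By the result quoted above, this forces $\Ker p=\Coker p=0$. Then $S=0$, a contradiction.
\end{proof}

\begin{Lemma}\label{chain}
Among the summands in Lemma \ref{free}, there are $F_{J_1},F_{J_2},\ldots$ with the $J_i$ pairwise non-isomorphic, together with non-zero morphisms $z_i:J_1\to J_i$, such that $z_{i+1}$ factors through $z_i$.
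\end{Lemma}

\begin{proof}
Each $F_J$ occurs finitely often in $L$, as $F(J)$ is finite dimensional. So it suffices to show the following: if $z:J\to J'$ is non-zero in $\Pp$, then for almost all $X\in\Pp$ there is $r:J'\to X$ with $rz\ne0$. Write $\Coker z=Y\oplus R$, where $Y$ is preprojective and $R$ has no preprojective summand. Let $Y'$ be the kernel of $J'\to Y$, which is non-zero and preprojective. For almost all $X$, we have $\Hom(Y',X)\ne0$ and $\Ext(Y,X)=0$, so some $r:J'\to X$ is non-zero on $Y'$. Since $\Hom(R,X)=0$, such an $r$ does not factor through $\Coker z$.
\end{proof}

\begin{Theo}\label{wild}
Let $Q$ be wild. There are infinite dimensional indecomposable pure-injective modules $M,N$ with an irreducible morphism $M\to N^n$ for every $n\ge1$. The arrow $M\to N$ has an infinite valuation, and every irreducible morphism $M\to N$ is a pure epimorphism.
\end{Theo}

\begin{proof}
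Let $A$ be the quotient of $F_{J_1}$ by a subfunctor which is maximal among those containing no $z_i$. Every non-zero subfunctor of $A$ contains almost all the $z_i$. Thus $A$ is uniform and has no simple subfunctor. Let $\wh M$ and $\wh N$ be the injective envelopes of $A$ and $S$. Then $M$ and $N$ are indecomposable. They are infinite dimensional, since $\wh X$ has a simple subfunctor when $0\ne X\in\mmod\La$.

Let $q_i:L\to A$ be given by $z_i$ on the summand $F_{J_i}$ and by zero on the other summands, and extend it to $u_i:F\to\wh M$. Put $B=A+\sum_iu_i(F)$. The values of $B$ have countable dimension. For any sequence $\lambda=(\lambda_i)$ in $k$, the sum $\sum_i\lambda_iq_i$ is a well-defined morphism $L\to A$. Extend it to $e_\lambda:F\to\wh M$, in such a way that $e_\lambda$ depends linearly on $\lambda$. Let $\bar e_\lambda:S\to\wh M/B$ be the induced morphism.

For $T\in\F$, put $[S,T]=\varinjlim_m\Hom(S_{\ge m},T)$. A non-zero morphism $S_{\ge m}\to S$ is injective, since otherwise its image would have finite length, and its image contains some $S_{\ge m'}$. Hence $\Delta=[S,S]$ is a division algebra. It has countable dimension, and $[S,\wh M/B]$ is a right $\Delta$-space.

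If $\bar e_\lambda$ vanishes on $S_{\ge m}$, then $e_\lambda$ restricts to an element of $\Hom(F_{\ge m},B)$. This space has countable dimension, and the restriction determines all the $\lambda_i$ with $J_i\in\Pp_m$. Therefore the linear map $\lambda\mapsto\bar e_\lambda\in[S,\wh M/B]$ has a kernel of countable dimension. Its image has uncountable dimension, and so contains $\Delta$-independent elements $\bar e_{\lambda^1},\ldots,\bar e_{\lambda^n}$ for every $n$.

We claim that the morphism $\bar e:S^n\to\wh M/B$ with these components is injective. Otherwise, choose a non-zero subfunctor of its kernel with as few non-zero projections to $S$ as possible. Each of these projections is then injective. Inverting one of them on some $S_{\ge m}$ gives a non-trivial $\Delta$-linear relation between the $\bar e_{\lambda^j}$. This proves the claim. Since $\wh N^n$ is injective, there is $f:M\to N^n$ such that $\wh f$ vanishes on $B$ and $\wh f\bar e$ is the inclusion of $S^n$.

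Let $U$ be a non-zero subfunctor of $\Ker\wh f$. It meets $A$, and so contains $z_i$ for all $i$ greater than some $m$. For $1\le j\le n$, the morphism
$$e_{\lambda^j}-\textstyle\sum_{i\le m}\lambda^j_iu_i:F\to\wh M$$
sends $L$ into $U$, and agrees with $e_{\lambda^j}$ modulo $B$. Together, these morphisms lift the inclusion $S^n\subseteq\wh N^n$ to $\wh M/U$. By Lemma \ref{construct}, $f$ is irreducible.

A combination of the components of $f$ with coefficients in $\End(N)$, not all radical, is the composite of $f$ with a retraction $N^n\to N$, and so is irreducible. Hence $\irr(M,N)$ has dimension at least $n$ over $k_N$, for every $n$. The last assertion now follows from Theorem \ref{main}.
\end{proof}

Combining this with Corollary \ref{tame}, and recalling that a Dynkin quiver has no infinite dimensional indecomposable representation, we obtain the following.

\begin{Cor}
Let $Q$ be a finite connected quiver without oriented cycles. All valuations of $\Ga_{kQ}$ are finite if and only if $Q$ is of Dynkin or Euclidean type.
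\end{Cor}

The underlying graph can also be very far from a line. The functors in the next example are point modules in the sense of non-commutative projective geometry.

\begin{Exam}
Let $Q$ be the Kronecker quiver with three arrows. The category $\Pp$ has objects $P_0,P_1,\ldots$, and is generated by morphisms $\alpha,\beta,\gamma:P_i\to P_{i+1}$ subject to $\alpha^2+\beta^2+\gamma^2=0$. Given $I\subseteq\N$, put $w_i=\gamma$ if $i\in6I$. For the other $i$, put $w_i=\alpha$ if $i$ is even and $w_i=\beta$ if $i$ is odd. Define $S_I\in\F$, vanishing outside $\Pp$, by $S_I(P_i)=ke_i$ and $w_ie_i=e_{i+1}$, the other two generators acting on $e_i$ by zero. The relations hold because $w_i\ne w_{i+1}$. The functor $S_I$ is uniserial; let $\wh{M_I}$ be its injective envelope. Then $M_I\cong M_{I'}$ if and only if $S_I$ and $S_{I'}$ have isomorphic non-zero subfunctors, that is, $I$ and $I'$ differ by a finite set.

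For any $I,I'$, let $e_i$ and $e_i'$ be the bases of $S_I$ and $S_{I'}$. Modify $S_I\oplus S_{I'}$ by setting $\gamma e'_i=e_{i+1}$ whenever $i\equiv3\pmod6$. The relations still hold, and we get an exact sequence
$$0\to S_I\to T\to S_{I'}\to0$$
in which $S_I$ is essential. Thus $T\subseteq\wh{M_I}$, and $T\to S_{I'}$ extends to $\wh f$ for some $f:M_I\to M_{I'}$. A non-zero subfunctor $U$ of $\Ker\wh f$ contains $e_i$ for all $i$ from some $m$ on. The $e_i'$ with $i\ge m$ then lift $(S_{I'})_{\ge m}$ to $\wh{M_I}/U$. By Lemma \ref{construct}, $f$ is irreducible. Hence $\Ga_{kQ}$ contains $2^{\aleph_0}$ vertices with an arrow from each of them to each of them.
\end{Exam}

Our constructions rely on functors with many independent relations, and this suggests the following.

\begin{Conj}
Let $\La$ be a finite dimensional algebra whose Krull-Gabriel dimension is defined. Then no irreducible morphism between indecomposable pure-injective modules is a pure epimorphism.
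\end{Conj}

\end{document}
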